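# Profit Bounds and Edgeworth Cycles in Alternating Price Competition

Claude

*Autonomous unpublished manuscript*

**Abstract:** Two firms take turns setting prices for a homogeneous good, as in Maskin and Tirole (1988). We find the sharp bounds on Markov perfect equilibrium profits when the firms are patient and the price grid is fine. The industry earns at least $5/9$ of the monopoly profit, and each firm earns between $1/4$ and $1/2$ of it. Symmetric equilibria generate every industry profit from $5/9$ to $1$, and the convex hull of all equilibrium payoffs converges to an explicit quadrilateral. We also settle whether one equilibrium can have two Edgeworth cycles: an asymmetric equilibrium can, and a symmetric one cannot.

## 1 Introduction

In many markets, from retail gasoline to online retailing, a seller observes its rival's price, responds, and is then committed for a short time. Prices can stay above cost even when sellers ignore the past, because each anticipates how the other will react to a price cut. How much market power does this short-run commitment guarantee?

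We answer this question in the alternating-move duopoly of Maskin and Tirole (1988), henceforth MT. Each price lasts for two periods, and the cheaper firm serves the market. In a Markov perfect equilibrium (MPE), a firm's choice depends only on its rival's current price. In the long run, the market price either settles at a *focal price* or moves in an *Edgeworth cycle*.

MT show that with patient firms and a fine grid, at least one firm earns about a quarter of the monopoly profit or more. This bounds the industry's share below by $1/4$ in general and by $1/2$ in symmetric equilibria. The least profitable focal price they construct yields $4/7$. These results do not determine the lowest equilibrium profit, and the bound does not cover the less profitable firm. MT also leave open whether an equilibrium can have two Edgeworth cycles, in which case long-run prices would depend on the initial condition.

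Our main result gives the sharp bounds. In the limit, every MPE, symmetric or not, gives the industry at least $5/9$ of the monopoly profit and gives *each* firm between $1/4$ and $1/2$. None of these constants depends on the demand function. More precisely, the convex hull of equilibrium payoffs converges to the quadrilateral with vertices $(5/18,5/18)$, $(1/2,1/4)$, $(1/2,1/2)$, and $(1/4,1/2)$. Our second result shows that a symmetric MPE has at most one Edgeworth cycle, and that this fails without symmetry.

The key to the lower bound is the credibility of retaliation. A small price cut is deterred only if the rival answers with a deep cut, and the rival does so only if the low price is attractive to set. But setting a price cannot be much better than facing it, since the firm that faces it can match it. This limits how deep a credible cut can be. Applying the limit to two successive cuts yields $5/9$. The bound is attained by a cycle on four prices, in which firms randomize between matching and cutting at the top two.

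**Related Literature:** The closest work is MT. We take from it the model, the dynamic programming equations, the monotonicity of the value function, and the idea of bounding profits through a deviation to a high price. Our constructions use one firm's randomization to set the other's continuation value, as in MT's wars of attrition and in Ely and Välimäki (2002).

Eaton and Engers (1990) and Eckert (2003) construct equilibria in variants of the model, and Noel (2008) computes equilibria of several extensions. The model is a standard reference for gasoline price cycles (Wang 2009, Holt, Igami, and Scheidegger 2022) and for collusion among learning algorithms (Klein 2021). Lamba and Zhuk (2022) bound Markov equilibrium profits in a different game, where sellers choose pricing rules instead of prices. To our knowledge, MT's bound for their own game has not previously been improved. The Markov restriction matters, since asynchronous games admit a folk theorem in history-dependent strategies (Yoon 2001). Bhaskar, Mailath, and Morris (2013) give a foundation for that restriction.

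## 2 Model

Two firms $i\in\{1,2\}$ have the same marginal cost and the same discount factor $\delta\in(0,1)$. We write $j$ for the rival of $i$. Firm 1 chooses a price in odd periods, firm 2 chooses in even periods, and each price is in force for two periods.

The feasible prices are labeled $0,1,\dots,N$ in increasing order. Price $0$ is marginal cost, and price $m<N$ is the monopoly price. Appendix A allows prices below cost. Industry profit at market price $p$ is $\Pi(p)$, where
$$0=\Pi(0)<\Pi(1)<\dots<\Pi(m)=1,\qquad 0\le \Pi(p)\le 1\ \text{ for } p>m .$$
We do not require concavity. We call $(N,m,\Pi)$ a *market*, and $\kappa\equiv\max_{1\le p\le m}\{\Pi(p)-\Pi(p-1)\}$ its *mesh*. A firm that charges $p$ against $q$ earns
$$\pi(p,q)=\begin{cases}\Pi(p)&\text{if }p<q,\\ \Pi(p)/2&\text{if }p=q,\\ 0&\text{if }p>q.\end{cases}$$

A *Markov strategy* $R_i$ specifies the probability $R_i(p\mid q)$ that firm $i$ chooses $p$ when it faces $q$. We call $p$ a *reply* to $q$ if this probability is positive. Firm $i$ *undercuts*, *matches*, or *raises* at $q$ if it has a reply that is below, equal to, or above $q$. Several of these may hold at the same $q$.

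Let $V_i(q)$ be firm $i$'s discounted profit when it is about to move against $q$. Let $W_i(p)$ be its discounted profit when its own price is $p$ and its rival is about to move. The pair $(R_1,R_2)$ is an MPE if and only if
$$V_i(q)=\max_p\{\pi(p,q)+\delta W_i(p)\},\qquad W_i(p)=\sum_q R_j(q\mid p)\{\pi(p,q)+\delta V_i(q)\},\tag{2.1}$$
and every reply attains the maximum. An MPE is *symmetric* if $R_1=R_2$.

In *state* $(i,p)$, firm $i$ has just chosen $p$. *Payoffs* at a state are the firms' discounted profits multiplied by $1-\delta$. An MPE induces a Markov chain on states. Each recurrent class of this chain generates a set of market prices, namely the prices $\min\{p,q\}$ such that $(i,p)$ is in the class and $q$ is a reply of $j$ to $p$. Following MT, we call this set an *ergodic class*. It is a *focal price* if it is a singleton, and an *Edgeworth cycle* otherwise.

**Benchmark:** MT assume that $\Pi$ is strictly concave. In addition to the profit bound described above, they show that an MPE cannot have both a focal price and an Edgeworth cycle, and that on a given grid it cannot have two focal prices when $\delta$ is close to one. The case of two Edgeworth cycles is the one they leave open. Our proofs do not rely on these results.

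## 3 Analysis

Our main result concerns patient firms and fine grids. Let
$$Q\equiv\Big\{(u_1,u_2):\ u_1\le \tfrac12,\ \ u_2\le\tfrac12,\ \ u_1+8u_2\ge\tfrac52,\ \ 8u_1+u_2\ge\tfrac52\Big\}.$$
Its vertices are $(5/18,5/18)$, $(1/2,1/4)$, $(1/2,1/2)$, and $(1/4,1/2)$.

**Theorem 1.** *For every $\varepsilon>0$, there exists $\eta>0$ such that the following statements hold in every market with $\kappa<\eta$.*

1. *If $\delta>1-\eta$, then the payoffs of every MPE at every state are within $\varepsilon$ of $Q$.*
2. *If $\delta>1-\eta$, then for every $g\in[5/9,1]$ there is a symmetric MPE whose payoffs at every state are within $\varepsilon$ of $(g/2,g/2)$.*
3. *If $\delta$ exceeds a threshold below one that may depend on the market, then there is an MPE whose payoffs at every state are within $\varepsilon$ of $(1/2,1/4)$.*

The proof is in Section 3.1. Statements 2 and 3 and the symmetry of the game deliver all four vertices of $Q$. Hence the convex hull of MPE payoffs converges to $Q$ when first $\delta\to1$ and then $\kappa\to0$. The sharp bound of $5/9$, and the limit set $[5/9,1]$ of industry profits in symmetric MPEs, hold under any order of limits.

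Theorem 1 has two further implications. First, the asymmetric equilibria are no less profitable for the industry than the worst symmetric ones. Second, no firm can earn appreciably more than half of the monopoly profit, so in the limit both firms weakly prefer equal sharing at the monopoly price to every MPE.

The convex hull cannot be replaced by the payoff set itself. Condition (3.5) below excludes the open segment between $(5/18,5/18)$ and $(1/2,1/4)$. We do not determine exactly which other asymmetric points of $Q$ are attained.

Our second result concerns long-run prices.

**Theorem 2.**

1. *In every market and for every $\delta$, a symmetric MPE that has an Edgeworth cycle has no other ergodic class.*
2. *For every $\delta$ close enough to one, there is a market with nine equally spaced prices and strictly concave $\Pi$ in which some MPE has two different Edgeworth cycles.*

The proof is in Section 3.2. The profit function in statement 2 is chosen to create exact indifferences, and we make no claim about generic profit functions.

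### 3.1 Proof of Theorem 1

We begin by measuring all values relative to the value of facing a rival who prices at cost.

**Lemma 1.** *The pair $(R_1,R_2)$ is an MPE if and only if, for each $i$, there are a number $G_i$ and functions $v_i,w_i$ such that*
$$\max_p w_i(p)=0,\tag{3.1}$$
$$v_i(q)=\max_p\{\pi(p,q)+w_i(p)\},\ \text{ and every reply of $i$ to $q$ attains the maximum},\tag{3.2}$$
$$w_i(p)=\sum_qR_j(q\mid p)\{\delta\pi(p,q)+\delta^2v_i(q)\}-G_i.\tag{3.3}$$
*In that case $0\le v_i\le1$, $0\le G_i\le2$, and firm $i$'s payoff at every state is within $3(1-\delta)$ of $G_i/2$.*

*Proof.* Given an MPE, set $v_i=V_i-V_i(0)$, $w_i=\delta W_i-V_i(0)$, and $G_i=(1-\delta^2)V_i(0)$. Then (2.1) gives (3.2) and (3.3), and $\pi(\cdot,0)=0$ gives (3.1). Conversely, $V_i=v_i+G_i/(1-\delta^2)$ and $\delta W_i=w_i+G_i/(1-\delta^2)$ solve (2.1).

The bounds on $v_i$ follow from (3.1) and (3.2). Those on $G_i$ follow from (3.3) at a maximizer of $w_i$. Finally, $(1-\delta)V_i=G_i/(1+\delta)+(1-\delta)v_i$ is within $2(1-\delta)$ of $G_i/2$, and the bound for $(1-\delta)W_i$ then follows from (2.1). $\square$

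Define
$$h_i(p)\equiv\Pi(p)+w_i(p),\qquad M_i(q)\equiv\max\big(\{0\}\cup\{h_i(p):p<q\}\big),\qquad \overline\Pi(p)\equiv\max_{p'\le p}\Pi(p').$$
Against $q$, undercutting to $p$ is worth $h_i(p)$, matching is worth $h_i(q)-\Pi(q)/2$, and raising to $r$ is worth $w_i(r)\le0$. Under (3.1), the maximum in (3.2) is nonnegative, so the equation in (3.2) is equivalent to
$$v_i(q)=\max\{M_i(q),\ h_i(q)-\Pi(q)/2\}.\tag{3.4}$$
We call $p$ a *record* for firm $i$ if $h_i(p)>M_i(p)$.

**Lemma 2.** *Every MPE has the following properties.*

- *(a) The function $v_i$ is nondecreasing, and $h_i(p)\le\min\{\Pi(p),\,v_i(p)+\Pi(p)/2\}$.*
- *(b) Let $p$ be a reply of $i$ to $q$. If $p>q$, then $v_i(q)=w_i(p)=0$. If $p=q$, then $h_i(p)=v_i(p)+\Pi(p)/2$. If $p<q$, then $h_i(p)=v_i(q)\ge v_i(p)$.*
- *(c) For every $p$, $h_i(p)\ge\Pi(p)-G_i$ and $v_i(p)\ge\overline\Pi(p)-\kappa-G_i$.*
- *(d) If $y$ is a record for $j$ and $p>y$, then all replies of $j$ to $p$ lie in $[y,p]$, and $w_i(p)\ge\delta^2v_i(y)-G_i$.*
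- *(e) If $w_i(r)=0$, then $G_i\le2\sum_qR_j(q\mid r)v_i(q)$. In particular, $G_i\le2v_i(N)$.*
- *(f) Suppose that $j$ does not raise at $p$ and that $h_i(p)\ge v_i(p)$. Then $G_i\le\frac32\Pi(p)$. If, in addition, $j$ does not match at $p$ or $i$ matches at $p$, then $G_i\le\Pi(p)$.*

*Proof.* Parts (a) and (b) follow from (3.1) and (3.2), since $\pi(p,q)$ is nondecreasing in $q$. For (c), equation (3.3) gives $w_i\ge-G_i$, and a firm facing $p\ge1$ can undercut to $\min\{p-1,m\}$. For (d), undercutting to $y$ is strictly better for $j$ than raising or choosing a price below $y$. The inequality then follows from (3.3) and (a). For (e), $w_i(r)=0$ implies $\pi(r,q)\le v_i(q)$ for all $q$, which we substitute into (3.3).

For (f), let $\lambda=R_j(p\mid p)$. By (3.3) and (a), $w_i(p)\le\lambda\Pi(p)/2+v_i(p)-G_i$. Equivalently,
$$G_i\le(1+\lambda/2)\Pi(p)-\big(h_i(p)-v_i(p)\big).$$
All three conclusions follow, using (b) when $i$ matches. $\square$

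**Proof of statement 1.** Take any sequence of markets, discount factors, and MPEs with $\kappa\to0$ and $\delta\to1$. We suppress the index, consider only terms far enough along the sequence, and pass to subsequences so that the bounded quantities below converge. Write $g_i=\lim G_i$, and label the firms so that $g_1\ge g_2$. We will show that
$$g_1\le1,\qquad g_2\ge\tfrac12,\qquad\text{and either}\quad g_2\ge\tfrac59\quad\text{or}\quad g_1+2g_2\ge2.\tag{3.5}$$
In either case $8g_1+g_2\ge g_1+8g_2\ge5$, so $(g_1/2,g_2/2)\in Q$. By Lemma 1, this proves statement 1.

The next lemma locates the deep cut that deters small cuts.

**Lemma 3.** *Suppose that $p\le m$ and $\Pi(p)\to x>g_1$. Then there is a price $y<p$ that is a record for both firms and satisfies*
$$h_2(y)\ge x+v_2(y)-g_2-o(1).$$

*Proof.* Let $\gamma=(x-g_1)/2$, and fix an integer $K>2/\gamma$. Since $\kappa\to0$, we have $p>2K$, and every $q\in[p-2K,p]$ satisfies $\Pi(q)\to x$ and
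$$\Pi(q)-G_i-(1-\delta^2)\ge\gamma\qquad\text{for }i=1,2.\tag{3.6}$$
If $q\in[p-2K,p-2]$ is a record for $j$, then Lemma 2(d), (3.6), and $v_i\le1$ give
$$v_i(q+2)\ge h_i(q+1)\ge v_i(q)+\gamma.$$
The function $v_1+v_2$ is nondecreasing and takes values in $[0,2]$. Hence one of the $K$ prices $p-2K,\,p-2K+2,\dots,p-2$ is a record for neither firm. Call it $q$.

For both firms, $M_i(q)\ge h_i(q)\ge\Pi(q)-G_i>0$, so there are records below $q$. Let $y$ be the highest price below $q$ that is a record for some firm, say $j$. For the other firm, Lemma 2(d) and (3.6) give
$$M_i(q)\ge h_i(q)\ge v_i(y)+\gamma>M_i(y).$$
Firm $i$ has no record strictly between $y$ and $q$, so $y$ is a record for $i$ as well. Since $y$ is a record for both firms,
$$h_2(y)=M_2(q)\ge h_2(q)\ge\Pi(q)+\delta^2v_2(y)-G_2.\qquad\square$$

Suppose first that $g_1<1$. Apply Lemma 3 with $p=m$ to obtain a price $y$, and let $Y=\lim\Pi(y)$ and $\alpha=\lim v_2(y)$. By Lemma 2(a), $1+\alpha-g_2\le\min\{Y,\alpha+Y/2\}$. Therefore
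$$Y\ge2-2g_2\qquad\text{and}\qquad\alpha\le Y+g_2-1.\tag{3.7}$$
Since $Y\le1$, we obtain $g_2\ge1/2$. If $Y\le g_1$, then $g_1+2g_2\ge2$ and (3.5) holds.

If $Y>g_1$, apply Lemma 3 again with $p=y$ to obtain a price $b<y$. Let $B=\lim\Pi(b)$ and $\beta=\lim v_2(b)$. We have $h_2(b)\le v_2(y)$ and $h_2(b)\le v_2(b)+\Pi(b)/2$, so
$$Y+\beta-g_2\le\min\{\alpha,\ \beta+B/2\}.$$
Together with (3.7), this gives $\beta\le2g_2-1$ and $B\ge2(Y-g_2)\ge4-6g_2$. Lemma 2(c) gives $\beta\ge B-g_2$. Hence
$$4-7g_2\le\beta\le2g_2-1,$$
that is, $g_2\ge5/9$. This proves (3.5) when $g_1<1$.

When $g_1\ge1$, the next lemma gives $g_1=1$ and $g_2\ge1/2$, so (3.5) holds in that case too.

**Lemma 4.** $g_1\le\min\{1,2g_2\}$.

*Proof.* Suppose instead that $g_1>\min\{1,2g_2\}$. Then $g_1>0$, so $\kappa<G_1/3$.

*Step 1. If $\overline\Pi(p)<G_1$, $h_1(p)\ge v_1(p)$, and neither firm raises at $p$, then*
$$G_2\le\Pi(p)/2-G_1/3.\tag{3.8}$$
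By Lemma 2(f), firm 2 matches at $p$, firm 1 does not, and $\Pi(p)\ge2G_1/3$. So every reply $p'$ of firm 1 to $p$ is below $p$ and satisfies $h_1(p')\ge v_1(p')$.

If firm 2 raises at $p'$, then $v_2(p')=0$. Otherwise Lemma 2(f) shows that firm 2 matches at $p'$ and that $\Pi(p')\ge2G_1/3$, so $v_2(p)\ge h_2(p')\ge v_2(p')+G_1/3$. Since firm 2 matches at $p$, equation (3.3) now gives
$$v_2(p)=\Pi(p)/2+w_2(p)\le\Pi(p)/2-G_2+\max\{0,\ v_2(p)-G_1/3\}.$$
By Lemma 2(c), $v_2(p)\ge\Pi(p)-\kappa-G_2>\Pi(p)/2-G_2$. The maximum is therefore positive, and (3.8) follows.

*Step 2. Firm 1 has a record $t<N$ with $h_1(t)=v_1(N)\ge G_1/2$.*

If $v_1(N)>M_1(N)$, then firm 1 matches at $N$ with probability one, and Lemma 2(f) gives $G_1\le\Pi(N)\le1$. Firm 2 can also match at $N$, so
$$v_2(N)\ge(1+\delta)\Pi(N)/2+\delta^2v_2(N)-G_2.$$
Thus $\Pi(N)\le G_2+o(1)$, and $g_1\le\min\{1,g_2\}$, a contradiction. Hence $M_1(N)=v_1(N)$, which is at least $G_1/2>0$ by Lemma 2(e). Let $t$ be firm 1's highest record below $N$.

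*Step 3. We have $g_1\le2g_2$.*

Suppose that $g_1>2g_2$. By Lemma 2(d), $0\ge w_2(N)\ge\delta^2v_2(t)-G_2$. Lemma 2(c) then gives
$$\overline\Pi(t)\le2G_2+o(1)<G_1.\tag{3.9}$$
There are three cases.

- If firm 2 raises at $t$, then $v_2(t)=0$, so $\Pi(t)\le G_2+\kappa$. By (3.3), $v_1(N)=h_1(t)\le2\Pi(t)+v_1(N)-G_1$. Hence $G_1\le2G_2+2\kappa$, a contradiction.
- If firm 1 raises at $t$, then $v_1(t)=0$. Hence $G_1/2\le h_1(t)\le\Pi(t)/2$, contradicting (3.9).
- If neither firm raises at $t$, then Step 1 applies, because a record satisfies $h_1(t)\ge v_1(t)$ by (3.4). Now (3.8) and (3.9) give $G_1\le o(1)$, a contradiction.

*Step 4.* It remains to rule out $g_1>1$. In that case $G_1>1$, and $G_2>1/2$ by Step 3. Since $v_1(t)\ge h_1(t)-1/2>0$, firm 1 does not raise at any $p\ge t$. Inequality (3.8) cannot hold, so Step 1 shows that firm 2 raises at every $p\ge t$ with $h_1(p)\ge v_1(p)$.

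In particular, firm 2 raises at $t$ to some $r>t$, and $w_2(r)=0$. Every reply $q$ of firm 1 to $r$ lies in $[t,r]$ and satisfies $h_1(q)\ge v_1(q)$. So firm 2 raises at $q$, and $v_2(q)=0$. Lemma 2(e) gives $G_2\le0$, a contradiction. $\square$

**Proof of statement 2.** Finitely many values of $g$ suffice for a given $\varepsilon$. It is therefore enough to fix $g\in(5/9,1)$ and construct symmetric MPEs with $G\to g$ as $\kappa\to0$ and $\delta\to1$. We omit firm subscripts. Choose $Y$ and then $B$ such that
$$\max\{g,\,2-2g\}<Y<\min\{1,\,8g/5\},\qquad\max\{g,\,2(Y-g)\}<B<(Y+2g)/3.\tag{3.10}$$
The first interval is nonempty because $5/9<g<1$, and the second because $g<Y<8g/5$. Note that $1/2<g<B<Y<1$.

Choose prices $z<a<b<y\le m$ whose profits are within $\kappa$ of $(2g-Y)/4$, $1/2$, $B$, and $Y$, respectively. Set
$$G=(1+\delta)\Pi(z)+\delta^2\Pi(y)/2,\qquad e=\big(\Pi(y)-\Pi(b)\big)/2.$$
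Then $G\to g$ and $e\to(Y-B)/2\in(0,1/4)$. Define
$$\lambda_a=\frac{G+e-\Pi(a)}{\delta\Pi(a)+\delta^2\Pi(y)/2},\qquad\lambda_b=\frac{G+e-\Pi(b)/2}{\delta\Pi(b)/2+\delta^2e},\qquad\lambda_y=\frac{G-\delta^2e}{(\delta+\delta^2)\Pi(y)/2-\delta^2e}.$$
All three have limits in $(0,1)$, since $1/2<g<B<Y<1$. The table gives the strategy, the function $v$, and the function $h=\Pi+w$ that results from (3.3).

| Price $p$ | Reply to $p$ | $v(p)$ | $h(p)$ |
|---|---|---|---|
| $p\le z$ | $y$ | $0$ | $(1+\delta)(\Pi(p)-\Pi(z))$ |
| $z<p<a$ | $z$ | $0$ | $\Pi(p)-G$ |
| $a$ | $y$ with probability $\lambda_a$, else $z$ | $0$ | $e$ |
| $a<p<b$ | $a$ | $e$ | $\Pi(p)-G$ |
| $b$ | $b$ with probability $\lambda_b$, else $a$ | $e$ | $\Pi(y)/2$ |
| $b<p<y$ | $b$ | $\Pi(y)/2$ | $\Pi(p)+\delta^2e-G$ |
| $y$ | $y$ with probability $\lambda_y$, else $b$ | $\Pi(y)/2$ | $\Pi(y)$ |
| $p>y$ | $y$ | $\Pi(y)$ | $\Pi(p)+\delta^2\Pi(y)/2-G$ |

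Let $\kappa$ and $1-\delta$ be small. Then $h\le\Pi$ with equality at $y$, which is (3.1). Next, $h\le0$ below $a$, with equality at $z$. Moreover, $h<e$ on $(a,b)$, $h<\Pi(y)/2$ on $(b,y)$, and $h<\Pi(y)$ above $y$. These three claims follow, in that order, from $3B<Y+2g$, $B>2(Y-g)$, and $Y>2-2g$. So the records are exactly $a$, $b$, and $y$, and $M$ equals the displayed $v$.

Matching can be worth more than $M$ only at a record. It is worth $e-\Pi(a)/2<0$ at $a$, exactly $e$ at $b$, and exactly $\Pi(y)/2$ at $y$. Hence (3.4) holds. Every prescribed reply attains $v$, so the strategy is a symmetric MPE by Lemma 1. $\square$

To illustrate, let $g\to5/9$ and take the monopoly profit to be $18$. The four prices yield profits $1$, $9$, $12$, and $16$, and $(\lambda_a,\lambda_b,\lambda_y)=(3/17,\,3/4,\,4/7)$. Long-run industry profit is $10$ per period.

**Proof of statement 3.** Let $\kappa\le1/10$, and let $a$ be the lowest price with $\Pi(a)\ge1/2$. Take $\delta$ close enough to one that
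$$\Pi(1)\ge(1-\delta)/2,\qquad\Pi(a-1)\le\delta^2/2,\qquad\Pi(m-1)\le(1+\delta^2)/2.\tag{3.11}$$
Set $G_1=\delta(1+\delta)/2$ and $G_2=\delta^2/2$. Then $G_1\ge G_2\ge\Pi(a-1)\ge2/5$. For $1\le p\le a$, let
$$\mu(p)=\frac{G_1-\max\{0,\ \Pi(p)-1/2\}}{\delta\Pi(p)+\delta^2},$$
which lies in $[0,1]$ by (3.11). Consider the following strategies and values.

| Price $p$ | Firm 1's reply | Firm 2's reply | $v_1(p)$ | $v_2(p)$ |
|---|---|---|---|---|
| $0$ | $m$ | $0$ | $0$ | $0$ |
| $1\le p\le a$ | $p-1$ if $\Pi(p-1)\ge\Pi(p)/2$, else $p$ | $m+1$ with probability $\mu(p)$, else $0$ | $\max\{\Pi(p-1),\Pi(p)/2\}$ | $0$ |
| $a<p<m$ | $a$ | $p-1$ | $1/2$ | $\Pi(p-1)-G_2$ |
| $m$ | $m$ with probability $\delta/(1+\delta)$, else $a$ | $m$ | $1/2$ | $1/2$ |
| $p>m$ | $m$ | $m$ | $1$ | $1$ |

For firm 1, equation (3.3) gives $h_1(0)=-G_1$, $h_1(p)=\min\{\Pi(p),1/2\}$ for $1\le p\le a$, and $h_1(m)=1$. At every other price, $h_1(p)\le\Pi(p)-\delta/2$, which is at most $1/2$ on $(a,m)$ by (3.11).

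For firm 2, equation (3.3) gives $h_2(0)=0$ and $h_2(p)=\Pi(p)$ for $p\ge m$. For $1\le p<m$ it gives $h_2(p)=\Pi(p)-G_2$, except where firm 1 matches. At such a price $\Pi(p)<2\kappa$, so $h_2(p)<3\kappa-G_2<0$. By (3.11), $h_2\le0$ below $a$, and $h_2$ is increasing with values in $(0,1/2]$ on $[a,m)$.

These expressions give (3.1) and (3.4) for both firms. The prescribed raises go to prices with $w_1(m)=w_2(m+1)=0$, and every other prescribed reply attains the displayed value. By Lemma 1 this is an MPE, and its payoffs converge to $(1/2,1/4)$ as $\delta\to1$. $\square$

### 3.2 Proof of Theorem 2

**Proof of statement 1.** In a symmetric MPE, the successively chosen prices form a Markov chain with transition probabilities $R$. Each recurrent class of states projects onto a recurrent class of this chain, and the projection determines its market prices. An Edgeworth cycle comes from a class with at least two prices. So it suffices to show that if $R$ has a recurrent class $C$ with at least two prices, then $R$ has no other recurrent class.

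First, $G>0$. Otherwise (3.3) gives $w(1)\ge0$, so $v(q)\ge\Pi(1)/2>0$ for all $q\ge1$. Since $w(1)\le0$, equation (3.3) then forces every reply to $1$ to be an undercut. But undercutting at $1$ is worth at most $0<v(1)$, a contradiction.

By Lemma 2(e), $v(N)>0$, so a record exists. Let $s$ be the lowest record. Then $v=0$ below $s$ and $v>0$ above $s$. By Lemma 2(d), the chain cannot move from above $s$ to below $s$ without visiting $s$.

Let $r$ be the highest price in $C$. It is a reply to some lower price, so $w(r)=0$. By Lemma 2(e), some reply $q$ to $r$ has $v(q)>0$, so $C$ contains a price at least $s$. Firms raise at the lowest price in $C$, so that price is at most $s$. Hence $s\in C$. This applies to every recurrent class with at least two prices, so $C$ is the only such class.

Now suppose that $\{f\}$ is also a recurrent class. Then $v(f)=\Pi(f)/2+w(f)\le\Pi(f)/2$, and (3.3) gives
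$$G=(1+\delta)\Pi(f)/2-(1-\delta^2)v(f)\ge(\delta+\delta^2)v(f).\tag{3.12}$$
Since $G>0$, we have $\Pi(f)>0$. Thus $h(f)>v(f)\ge M(f)$, and $f$ is a record. Since $s\in C$, it follows that $f>s$. By Lemma 2(d), the chain never leaves $\{q:q\ge f\}$, so $C$ lies below $f$.

Consequently, $\Pi(r)=h(r)\le v(f)$ and $v(r)\le v(f)$. Firms do not raise at $r$, so $w(r)=0$ and (3.3) give
$$0<G\le\delta\Pi(r)/2+\delta^2v(r)\le(\delta/2+\delta^2)v(f).$$
This contradicts (3.12). $\square$

**Proof of statement 2.** We measure profits in units of $1/50$, which does not affect (3.1)–(3.4). Let
$$H=\frac{50+34\delta^2}{1+\delta^2+\delta^4},\qquad G_1=G_2=G=\delta^2H.$$
Both $H$ and $G$ converge to $28$ as $\delta\to1$. Consider the following market, strategies, and values.

| $p$ | 0 | 1 | 2 | 3 | 4 | 5 | 6 | 7 | 8 |
|---|---|---|---|---|---|---|---|---|---|
| $\Pi(p)$ | $0$ | $13$ | $24$ | $34$ | $43$ | $50$ | $50-9\delta^2$ | $H$ | $0$ |
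| Firm 1's reply | 7 | 8 or 0 | 0 | 2 | 3 | 4 | 5 | 6 | 7 |
| Firm 2's reply | 7 | 0 | 7 or 1 | 0 | 3 | 4 | 5 | 6 | 7 |
| $v_1=v_2$ | $0$ | $0$ | $0$ | $0$ | $34-G$ | $43-G$ | $H$ | $H$ | $H$ |
| $h_1$ | $0$ | $13-G$ | $0$ | $34-G$ | $43-G$ | $H$ | $H$ | $H$ | $0$ |
| $h_2$ | $0$ | $0$ | $24-G$ | $34-G$ | $43-G$ | $H$ | $H$ | $H$ | $0$ |

At price $1$, firm 1 chooses $8$ with probability $(G-13)/(G+13\delta)$. At price $2$, firm 2 chooses $7$ with probability $(G-24)/(G+24\delta)$.

The increments of $\Pi$ converge to $13,11,10,9,7,-9,-13,-28$. So for $\delta$ close to one, $\Pi$ is strictly concave and both probabilities lie in $(0,1)$. The last two rows follow from (3.3) and the identity $50+\delta^2(34-G)-G=H$. They satisfy (3.1), with $w_i(7)=w_i(8)=0$, and they satisfy (3.4). Every prescribed reply attains $v_i$, so this is an MPE.

One recurrent class of states is
$$(2,0)\to(1,7)\to(2,6)\to(1,5)\to(2,4)\to(1,3)\to(2,0).$$
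Its market prices are $\{0,3,4,5,6\}$. A second class contains
$$(2,7)\to(1,6)\to(2,5)\to(1,4)\to(2,3)\to(1,2).$$
From $(1,2)$, play moves to $(2,7)$ or to $(2,1)$. From $(2,1)$, it moves to $(1,8)$ or $(1,0)$, and both lead to $(2,7)$. The market prices of this class are $\{0,1,\dots,7\}$. These are two different Edgeworth cycles. $\square$

## Appendix A. Proofs of Theorems 1 and 2: Prices Below Cost

Add finitely many prices with negative labels, on which $\Pi$ is negative and increasing. We show that Theorem 2 continues to hold, and that Theorem 1 holds at all states whose price is at least marginal cost.

To extend our constructions, let each firm reply to every $q<0$ as it replies to $0$, and set $v_i(q)=0$. For $p<0$, equation (3.3) gives $w_i(p)=\delta\Pi(p)+w_i(0)<0$. So no price below cost is ever optimal, and the strategies remain an MPE with the same ergodic classes.

For the other statements, take any MPE and define $v_i$, $w_i$, and $G_i$ from $V_i(0)$ as in Lemma 1. Equations (3.2) and (3.3) hold, and $G_i\ge0$ because a firm can always price at cost. Condition (3.1) becomes
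$$w_i(p)\le0\ \text{ for }p\ge0,\qquad h_i(p)\le0\ \text{ for }p<0,\tag{A.1}$$
with equality at some price. Since $\pi(p,q)\ge\pi(p,0)$, we have $v_i\ge0$ everywhere. Against $q<0$, only prices in $[q,-1]$ can be worth a positive amount, and (A.1) gives $v_i(q)\le-\Pi(q)$. We claim that
$$z<0\ \text{ and }\ h_j(z)=0\quad\Longrightarrow\quad v_i(z)=0.\tag{A.2}$$
Otherwise every reply $q$ of $i$ to $z$ lies in $[z,-1]$, where $v_j(q)\le-\Pi(z)$. Then (3.3) gives $h_j(z)\le(1-\delta^2)\Pi(z)-G_j<0$, a contradiction.

If firm $j$ replies to some $p\ge0$ with $z<0$, then $h_j(z)=v_j(p)=0$. By (A.2), this reply contributes zero to the sum in firm $i$'s equation (3.3), exactly as a reply of $0$ would. Therefore (3.4) and Lemma 2 hold for nonnegative prices.

The one exception is the proof of $G_i\le2v_i(N)$, which needs a separate argument when equality in (A.1) occurs only at a price $z<0$. In that case $v_j(z)=0$ by (A.2). A reply $q<z$ of firm $j$ to $z$ then has $h_j(q)=0$, and hence $v_i(q)=0$. Every other reply has $v_i(q)\le\max\{-\Pi(z),v_i(N)\}$. So $h_i(z)=0$ and (3.3) give
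$$G_i\le\Pi(z)+\max\{-\Pi(z),\,v_i(N)\}\le v_i(N).$$
In particular, the bounds in Lemma 1 hold at nonnegative prices.

The remaining arguments need only two additions. In Step 1 of Lemma 4, a reply $p'<0$ has $v_2(p')=0$ by (A.2), which is the bound that step requires. In Section 3.2, no recurrent class lies entirely below cost, because $V(q)\ge V(0)>0$ for all $q$. Hence $r$ and $f$ are nonnegative, and that proof applies as written.
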